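\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\wt}{\widetilde}
\def\chih{\widehat{\chi}}
\def\Xb{\underline{X}}
\def\Bb{\underline{B}}
\def\Lb{\underline{L}}
\def\Cb{\underline{C}}
\def\etab{\underline{\eta}}
\def\omegab{\underline{\omega}}
\def\mub{\underline{\mu}}
\def\vtb{\underline{\vartheta}}
\def\go{\mathring{\gamma}}
\def\no{\mathring{\nabla}}

\begin{document}

\title[A sharp condition for the extension of null infinity]{A Sharp Convexity Condition for the Local Extension of the Future Null Infinity}
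\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vacuum Einstein equations with large smooth data on a future complete outgoing null hypersurface and on a short incoming one. Let $v$ be an affine parameter and $\chi$ the second fundamental form of the outgoing hypersurface. We prove that the solution exists in a neighbourhood which is uniform up to infinity, provided that the eigenvalues of $v\chi$ eventually exceed some $p>1/2$ and that finitely many angular derivatives of the shear obey a polynomial bound. This allows a shear of size $\kappa/v$ for every $\kappa<1/2$, whereas earlier large data results need the decay $o(v^{-3/2})$. The rescaled sections may degenerate and the curvature may be unbounded. The statement is false for $p=1/2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Introduction}
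The weak cosmic censorship conjecture predicts that future null infinity is generically complete. It is a statement of global existence in retarded time. The corresponding local question is the following. Suppose that one outgoing null cone $C_0$ of a vacuum space-time is future complete. Are the cones which leave slightly later also complete?

On a cone of finite length, a neighbourhood of the whole cone always exists. This was proved by Luk \cite{Luk}, extending the work of Rendall \cite{Ren}. The thickness of the neighbourhood may shrink to zero as the length grows, as happens along the event horizon of a black hole. So some asymptotic condition on $C_0$ is needed.

Li and Zhu \cite{LZ1} obtained a uniform neighbourhood for large data with the decay of Christodoulou--Klainerman \cite{CK} and Klainerman--Nicol\`o \cite{KN}, for which the shear satisfies $\chih=O(r^{-2})$. Conformally smooth data were treated in \cite{CCW}. In \cite{LZ2}, Li and Zhu weakened the assumptions to the decay of Bieri \cite{Bie}, in particular
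\[
\chih,\ \zeta=o(r^{-3/2}),\qquad \alpha,\beta,\rho,\sigma=o(r^{-5/2}).
\]
These rates are borderline both for their energy estimates and for the convergence of the Hawking mass. To our knowledge they are the weakest under which the large data problem has been solved. For \emph{small} perturbations of Minkowski space more is known. Shen \cite{Sh1} and Luk--Oh--Warnick \cite{LOW} allow any positive power decay of the metric, and Shen \cite{Sh2,Sh3} reached the scale invariant case, in which the shear is a small multiple of $r^{-1}$.

We show that the large data problem is governed by a pointwise convexity condition, and we find its optimal constant. Let $v$ be an affine parameter on $C_0$, let $\gamma$ be the metric of the sections, and let $\chi=\frac12\partial_v\gamma$. In rough form, the result reads as follows.

\begin{theorem}\label{rough}
Consider smooth vacuum data on a future complete outgoing null hypersurface $C_0$ and on an incoming null hypersurface, meeting in a closed surface. Suppose that
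\[
\chi\ge\frac pv\,\gamma\quad\text{on $C_0$ for large $v$, with }p>\frac12,
\]
and that the angular derivatives of $\chih$ are bounded by a fixed power of $v$. Then for every foliation of the incoming hypersurface, the leaves close to $C_0$ emit smooth, future complete outgoing null hypersurfaces. These fill a uniform neighbourhood of $C_0$, which carries a retarded time normalized at infinity. The statement is false for $p=\frac12$.
\end{theorem}

The precise statements are Theorem \ref{main} and Proposition \ref{sharp}. By Proposition \ref{shear}, the condition can be read off from the shear.

\begin{corollary}\label{cor}
The condition on $\chi$ in Theorem \ref{rough} holds if the area element of the sections grows at least linearly in $v$ and
\[
\limsup_{v\to\infty}\ v\max|\chih|<\tfrac12 .
\]
The conclusion of Theorem \ref{rough} can fail when this upper limit equals $\frac12$.
\end{corollary}

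In \cite{LZ1,LZ2} the area element is comparable to $v^2$ and the upper limit is zero. Here the shear need not be integrable, the two principal directions may expand with different powers of $v$, and the sections may have any genus. Nothing is assumed about the torsion, the transversal quantities or $\partial_v\chih$.

The improvement concerns decay and not regularity. We use more angular derivatives than \cite{LZ1,LZ2}. We also make no statement about mass or peeling. As in \cite{LZ1}, a segment of null infinity means here a family of complete outgoing cones together with an optical function whose lapse tends to $1$.

\subsection{Comments on the Proof}
The condition $\chi\ge p\gamma/v$ gives $\gamma^{-1}=O(v^{-2p})$, which is integrable when $p>1/2$. Light rays near $C_0$ then move only a bounded angular distance. If we count an outgoing derivative as $v^{-1}$, an angular derivative as $v^{-1/2}$ and an incoming derivative as $1$, the Einstein equations are homogeneous. For $p>1/2$, angular derivatives do better than this count.

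We do not try to prove decay by energy estimates, and this is how the borderline terms of \cite{LZ2} are avoided. The top order energy is allowed to grow like $v^{\Lambda}$, and the essential point is that $\Lambda$ does not depend on the number of derivatives. Decay at low order comes from transport equations, and the derivatives lost in them are recovered by interpolation. This scheme, and the use of a propagated orthonormal frame in it, is borrowed from the work of Rodnianski--Speck \cite{RS} and Fournodavlos--Rodnianski--Speck \cite{FRS} on Big Bang singularities. Since the sections degenerate, all Sobolev norms refer to one fixed metric.

At top order we use the Gauss curvature and the curl of the torsion in place of $\rho$ and $\sigma$. This is the renormalization of Luk--Rodnianski \cite{LR} and Luk \cite{Luk2}, a version of which is also used in \cite{LZ1}. It removes $\alpha$ and $\underline\alpha$ from the system. The mass aspect functions and the Hodge estimates go back to \cite{CK}. Unlike \cite{LZ1,LZ2}, we need no canonical foliation of a last slice. All estimates are integrated forward, and the retarded time is found afterwards from the eikonal equation.

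\section{Preliminary}

\subsection{Basic Geometric Setup}
Let $S$ be a closed oriented surface. We consider metrics in double null form,
\[
g=-2\Omega^2(du\otimes dv+dv\otimes du)+\gamma_{ij}(d\theta^i-b^idu)\otimes(d\theta^j-b^jdu),\qquad u\ge0,\ v\ge1,\ \theta\in S .
\]
The level sets of $u$ and $v$ are $C_u$ and $\Cb_v$, and $S_{u,v}=C_u\cap\Cb_v$. Put $L=\partial_v$ and $\Lb=\partial_u+b$. The fields $\Omega^{-2}L$ and $\Omega^{-2}\Lb$ are geodesic. We write $\nabla$ and $K$ for the connection and the Gauss curvature of $\gamma$.

The connection coefficients are those of \cite{Chr,LZ1}, and we abbreviate $X=\Omega\chi$, $\Xb=\Omega\underline\chi$. They are determined by
\[
\mathcal L_L\gamma=2X,\quad \mathcal L_{\Lb}\gamma=2\Xb,\quad \eta+\etab=2\nabla\log\Omega,\quad [\Lb,L]=2\Omega^2(\eta-\etab)^\sharp,\quad \omegab=\Lb\log\Omega .
\]
The projected covariant derivatives $\nabla_L,\nabla_{\Lb}$ preserve $\gamma$. On tangential vector fields they are $\mathcal L_L+X^\sharp$ and $\mathcal L_{\Lb}+\Xb^\sharp$.

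Let $\go$ be the metric of $S_{0,1}$, with connection $\no$, curvature $\mathring K$ and area form $d\mathring\mu$. Define $\phi$ by $d\mu_\gamma=e^\phi d\mathring\mu$. On $\Cb_1$ choose a smooth family of bundle isometries
\[
E:(TS,\go)\to(TS,\gamma),\qquad E=\mathrm{id}\ \text{on }S_{0,1},
\]
and extend it by $\partial_vE=-X^\sharp E$. Then $E$ remains an isometry, and it maps $\go$-orthonormal frames to $\gamma$-orthonormal frames which are parallel along $L$.

\emph{From now on every tangential tensor field is pulled back by $E$}, that is, it is represented by its components in a parallel frame. The only exceptions are $b$ and $E$ themselves. All our unknowns are thus tensor fields on the fixed surface $(S,\go)$, and pointwise norms and contractions of the pulled back fields agree with those taken with $\gamma$.

Two metric connections on an oriented plane bundle differ by a multiple of the infinitesimal rotation $J$. Hence there are a one-form $A$ and a function $a$ such that
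\begin{equation}\label{ops}
\nabla f=E\cdot\no f+A\otimes Jf,\qquad \nabla_L=\partial_v,\qquad \nabla_{\Lb}=\partial_u+\no_b+aJ .
\end{equation}
In formulas containing $*$, constant coefficients and contractions with the metric and the area form are suppressed.

\subsection{Equations}
Set
\[
B=\dv X-\nabla\tr X,\qquad \Bb=\dv\Xb-\nabla\tr\Xb .
\]
We take the null structure equations from \cite[Chapter 1]{Chr}; they are also listed in \cite[Section 2.2]{LZ1}. We eliminate $\rho$ and $\beta$ by the Gauss and Codazzi equations
\[
\rho=-K-\tfrac14\tr\chi\tr\underline\chi+\tfrac12(\chih,\underline{\chih}),\qquad -\Omega\beta=B-X\cdot\etab+\tr X\,\etab .
\]
The result is
\begin{align}
\nabla_L(\Omega^{-2}\tr X)&=-\Omega^{-2}|X|^2,\label{ray}\\
\nabla_L\eta+X\cdot\eta&=B+\tr X\,\etab,\label{eta}\\
\nabla_L\Xb+\tfrac12\tr X\,\Xb+\tfrac12\tr\Xb\,X&=\Omega^2\big(2\operatorname{Sym}\nabla\etab+2\etab\otimes\etab-K\gamma\big),\label{Xb}\\
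\nabla_L\omegab&=\Omega^2\big(K+2(\eta,\etab)-|\eta|^2\big)+X*\Xb.\label{om}
\end{align}
The conjugate equations, in which underlined and non-underlined objects are exchanged, also hold. In particular,
\begin{equation}\label{X}
\nabla_{\Lb}X=\Omega^2\big(2\operatorname{Sym}\nabla\eta+2\eta\otimes\eta-K\gamma\big)+X*\Xb,\qquad \nabla_{\Lb}\log\Omega=\omegab .
\end{equation}

\begin{lemma}
The frame quantities satisfy
\begin{gather}
\partial_vE=-EX,\qquad \partial_v\phi=\tr X,\qquad \partial_vb=-2\Omega^2E(\eta-\etab),\label{E}\\
A=\no E+E*\no\phi,\qquad K=\mathring K\,E*E+\nabla A,\label{AK}\\
\partial_vA=\nabla X+X*A,\label{A}\\
\partial_va=\Omega^2\big(\curl\eta+\eta*\etab+A*\eta+A*\etab\big)+X*\Xb .\label{a}
\end{gather}
\end{lemma}

\begin{proof}
The equations \eqref{E} restate the definitions. For a vector field $\xi$ on $S$, the $\gamma$-divergence of $E\xi$ equals $\dv_{\go}(E\xi)+(E\xi)\phi$. Computing it also from \eqref{ops}, we get
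\[
(A,J\xi)=(\dv_{\go}E)(\xi)+(E\xi)\phi .
\]
This is the first formula in \eqref{AK}; note that $E^{-1}$ does not occur. The curvature forms of $\nabla$ and $\no$ differ by the exterior derivative of the connection form. So $K=\mathring K\det E\pm\curl A$, which is the second formula.

For a $v$-independent vector $Y$ we have $\partial_v(E^{-1}\nabla_YE)=E^{-1}(\dot\Gamma(Y,\cdot)-\nabla_YX^\sharp)E$. Here $\dot\Gamma$, the $v$-derivative of the Christoffel symbols of $\gamma$, is a linear expression in $\nabla X$. Together with $\partial_vE=-EX$, this gives \eqref{A}.

Finally, let $W=[L,\Lb]=\partial_vb$. By \eqref{ops}, $[\nabla_L,\nabla_{\Lb}]-\nabla_W=(\partial_va-A(E^{-1}W))J$. On vector fields, the identity $[\mathcal L_L,\mathcal L_{\Lb}]=\mathcal L_W$ shows that the same operator equals
\[
-\nabla W+\nabla_L\Xb-\nabla_{\Lb}X+X*\Xb .
\]
Take antisymmetric parts. The two middle terms drop out. Since $\nabla\Omega^2=\Omega^2(\eta+\etab)$ and $\curl\etab=-\curl\eta$, we obtain \eqref{a}.
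\end{proof}

\subsection{Hodge Systems and Commutation Formulas}
By \eqref{ops}, \eqref{E} and the computation leading to \eqref{A},
\begin{equation}\label{comm}
[\nabla_L,\nabla]f=X*\nabla f+\nabla X*f,
\end{equation}
and the conjugate formula holds by symmetry. Define
\[
\Sigma=\curl\eta=-\curl\etab,\qquad \mu=K-\dv\eta,\qquad \vartheta=\nabla(\Omega^{-2}\tr X),
\]
and let $\mub,\vtb$ be the conjugates of $\mu,\vartheta$. We have the Hodge systems
\begin{equation}\label{hodge}
\begin{gathered}
\dv\eta=K-\mu,\qquad\curl\eta=\Sigma,\\
\dv\widehat X=B+\tfrac12\nabla\tr X,\qquad\nabla\tr X=\Omega^2\vartheta+\tr X\,(\eta+\etab),
\end{gathered}
\end{equation}
and their conjugates.

Let $\Gamma$ stand for any of $X,\Xb,\eta,\etab$. Let $\mathcal E$ stand for any sum of terms
\[
\Omega^k\,\Gamma*\nabla\Gamma,\qquad \Omega^k\,\Gamma*K,\qquad \Omega^k\,\Gamma*\Gamma*\Gamma,\qquad |k|\le2 .
\]

\begin{lemma}\label{bianchi}
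Each of $\nabla_L\mu$, $\nabla_L\vartheta$, $\nabla_{\Lb}\mub$, $\nabla_{\Lb}\vtb$ is of the form $\mathcal E$. Moreover,
\begin{align}
\nabla_{\Lb}B&=\Omega^2(\nabla K-{}^*\nabla\Sigma)+\mathcal E,& \nabla_LK&=\dv B+\mathcal E,&\nabla_L\Sigma&=\curl B+\mathcal E,\label{pair1}\\
\nabla_L\Bb&=\Omega^2(\nabla K+{}^*\nabla\Sigma)+\mathcal E,& \nabla_{\Lb}K&=\dv\Bb+\mathcal E,&\nabla_{\Lb}\Sigma&=-\curl\Bb+\mathcal E.\label{pair2}
\end{align}
\end{lemma}

\begin{proof}
The variation formula for the Gauss curvature reads $\nabla_LK=\dv B-K\tr X$. By \eqref{eta} and \eqref{comm}, $\nabla_L\dv\eta=\dv B+\mathcal E$ and $\nabla_L\curl\eta=\curl B+\mathcal E$. This gives the equations for $K$, $\Sigma$ and $\mu$. The equation for $\vartheta$ is the gradient of \eqref{ray}. By \eqref{X}, modulo terms $\mathcal E$,
\begin{align*}
\nabla_{\Lb}B_i&=\Omega^2\big(\nabla^j\nabla_i\eta_j+\nabla^j\nabla_j\eta_i-\nabla_iK-2\nabla_i\dv\eta+2\nabla_iK\big)\\
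&=\Omega^2\big(\nabla_iK+\nabla^j(\nabla_j\eta_i-\nabla_i\eta_j)\big)=\Omega^2\big(\nabla_iK-\epsilon_{ij}\nabla^j\Sigma\big).
\end{align*}
The remaining equations are the conjugates of these.
\end{proof}

\subsection{Basic Inequalities}
Fix finitely many vector fields which span every tangent plane of $S$. Let $Z^I$ denote a string of $|I|$ derivatives $\no$ along these fields. Then $Z^If$ is a tensor of the same type as $f$, and $Z^I$ commutes with $\partial_u$, $\partial_v$ and contractions. Integrals over $S$ are taken with $d\mathring\mu$, and
\[
\|f\|_m^2=\sum_{|I|\le m}\int_S|Z^If|^2,\qquad \|f\|_\infty=\max_S|f| .
\]
\emph{The letter $c$ always denotes an absolute constant.} In particular it is independent of $m$. Constants $C$ may depend on $m$.

\begin{lemma}
Let $m\ge5$ and $|I|\le m$. Then
\begin{align}
\|f*h\|_m&\le c\|f\|_\infty\|h\|_m+C\|h\|_\infty\|f\|_m,\label{prod}\\
\|Z^I(Y\cdot\no f)-Y\cdot\no Z^If\|_0&\le C\big(\|Y\|_{C^1}\|f\|_m+\|Y\|_m\|f\|_{C^1}\big),\label{KP}\\
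\|f\|_{C^j}&\le C\|f\|_\infty^{1-\frac j{m-1}}\|f\|_m^{\frac j{m-1}}\qquad(j<m-1).\label{GN}
\end{align}
If $|\log\Omega|\le1$ and $|k|\le2$, then $\|\Omega^k\|_m\le C(1+\|\log\Omega\|_m)$, and likewise in $C^j$.
\end{lemma}

\begin{proof}
These are the Gagliardo--Nirenberg and Moser inequalities; see \cite{Nir} and \cite[Chapter 13, Section 3]{Tay}. Only the absolute constant in \eqref{prod} needs an argument. The terms $f*Z^Ih$ contribute $c\|f\|_\infty\|h\|_m$. A term with $j\ge1$ derivatives on $f$ and $k-j$ on $h$ is bounded in $L^2$ by
\[
C(\|f\|_\infty\|h\|_m)^{1-j/k}(\|h\|_\infty\|f\|_m)^{j/k}.
\]
By Young's inequality, the first product can be given an arbitrarily small coefficient.
\end{proof}

\begin{lemma}\label{elliptic}
Let $\mathcal Df=(\dv f,\curl f)$ for a one-form, and $\mathcal Df=\dv f$ for a trace-free symmetric $2$-tensor. Then
\[
\|\nabla f\|_0\le c\|\mathcal Df\|_0+c\big(\|K\|_\infty^{1/2}+\|\nabla\phi\|_\infty\big)\|f\|_0 .
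\]
\end{lemma}

\begin{proof}
On any closed surface, $\int(|\nabla h|^2+jK|h|^2)\,d\mu_\gamma=j\int|\mathcal Dh|^2d\mu_\gamma$, with $j=1$ in the first case and $j=2$ in the second \cite[Chapter 2]{CK}. Take $h=e^{-\phi/2}f$.
\end{proof}

The last lemma follows by integrating $\partial_v(v^\nu|f|)\le v^\nu|h|$.

\begin{lemma}\label{damp}
Let $\partial_vf+Tf=h$, where $(Tf,f)\ge\nu v^{-1}|f|^2$. If $h=0$, then $f=O(v^{-\nu})$. If $h=O(v^{-1-\kappa})$ with $\kappa<\nu$, then $f=O(v^{-\kappa})$.
\end{lemma}

\section{Main Theorem and Structure of the Proof}

\subsection{The Statement of the Main Theorem}
A \emph{smooth characteristic data set} consists of smooth $\gamma$ and $\Omega>0$ on
\[
C_0=\{u=0,\ 1\le v<\infty\}\quad\text{and}\quad\Cb_1=\{v=1,\ 0\le u\le u_*\},
\]
together with a one-form $\eta$ on $S_{0,1}$. The data agree on $S_{0,1}$, and they satisfy \eqref{ray} on $C_0$ and its conjugate on $\Cb_1$. We take $b=0$ on $\Cb_1$ and $\Omega=1$ on $C_0$. Thus $v$ is affine and $X=\chi$ on $C_0$. Recall that $\chi$ is represented in a parallel frame.

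\begin{theorem}[Main Theorem]\label{main}
For $p\in(\frac12,1]$ and $\ell\ge0$ there is an integer $N\le c(1+\ell)/(2p-1)$ with the following property. Suppose that a smooth characteristic data set satisfies, on $C_0$ and for some $v_1\ge1$ and $M<\infty$,
\begin{align}
v\chi&\ge p\,\gamma\qquad\text{for }v\ge v_1,\tag{H1}\label{H1}\\
\|v\chih\|_{C^N(S)}&\le Mv^\ell\qquad\text{for }v\ge1.\tag{H2}\label{H2}
\end{align}
\begin{enumerate}
\item There is $\varepsilon>0$ such that the vacuum Einstein equations have a smooth solution with these data for $0\le u\le\varepsilon$, $1\le v<\infty$. The function $\log\Omega$ is bounded. Hence every $C_u$ is future complete, and the generators of $\Cb_v$ have affine length comparable to $\varepsilon$, uniformly in $v$. For some $q>\frac12$ and all large $v$ we have $q\gamma\le v\Omega\chi\le5\gamma$.
\item If \eqref{H2} holds for every $N$, with the same $\ell$ and with $M=M_N$, then there is a smooth optical function $U$, vanishing on $C_0$ and comparable to $u$, such that $(U,v)$ is a double null foliation of a region $0\le U\le\varepsilon'$, $1\le v<\infty$, whose lapse tends to $1$ uniformly as $v\to\infty$.
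\end{enumerate}
\end{theorem}

The restriction $p\le1$ costs nothing, since \eqref{H1} becomes weaker as $p$ decreases.

We shall use the following local result \cite{Luk}; see also \cite{CCW}.

\begin{theorem}[Luk]\label{local}
Smooth characteristic data on $\{u=0,\ v'\le v\le v''\}\cup\{v=v',\ 0\le u\le u'\}$ have a smooth vacuum development in a future neighbourhood of the union of the two hypersurfaces. It is unique in double null coordinates.
\end{theorem}

In \cite{Luk} both hypersurfaces are affinely foliated. Other choices of $\Omega$ and $b$ on these compact hypersurfaces amount to a change of coordinates.

\subsection{The Characteristic Initial Data}
On $C_0$ put $z=\frac12v\tr\chi$. Then \eqref{ray} becomes
\begin{equation}\label{z}
v\partial_vz=z-z^2-\tfrac12|v\chih|^2 .
\end{equation}

\begin{lemma}\label{data}
Assume \eqref{H1} and \eqref{H2}, and let $v_0=2v_1$. For $v\ge v_0$ we have on $C_0$
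\[
p\gamma\le v\chi\le4\gamma,\qquad \|v\chi\|_{C^N}\le Cv^\ell .
\]
\end{lemma}

\begin{proof}
From $\partial_v\tr\chi\le-\frac12(\tr\chi)^2$ we get $\tr\chi\le2/(v-v_1)\le4/v$. Since $\chi>0$, this proves the first claim. By interpolation, $\|v\chih\|_{C^k}\le Cv^{k\ell/N}$ for $k\le N$. Suppose that $\|z\|_{C^j}\le Cv^{j\ell/N}$ for $j<k$, and let $|I|=k\ge1$. Then \eqref{z} gives
\[
v\partial_vZ^Iz+(2z-1)Z^Iz=O(v^{k\ell/N}).
\]
As $2z-1\ge2p-1>0$, Lemma \ref{damp} yields $Z^Iz=O(v^{k\ell/N})$, and the second claim follows by induction.
\end{proof}

\begin{proposition}\label{shear}
Suppose that on $C_0$, for large $v$, we have $|v\chih|\le\kappa<\frac12$ and $e^\phi\ge C^{-1}v$. Then \eqref{H1} holds for some $p>\frac12$.
\end{proposition}

\begin{proof}
Since $v\partial_v\phi=2z$, on each generator $z>\frac13$ at arbitrarily large $v$. At $z=\frac13$ the right side of \eqref{z} is at least $\frac29-\frac18>0$, so this inequality persists. By compactness of $S$, it holds on all generators for large $v$. Comparison with $v\partial_vz=z-z^2-\kappa^2/2$ gives, uniformly on $S$,
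\[
\liminf z\ge\tfrac12+\big(\tfrac14-\tfrac12\kappa^2\big)^{1/2}>\tfrac12+\kappa/\sqrt2 .
\]
The smaller eigenvalue of $v\chi$ is $z-|v\chih|/\sqrt2$.
\end{proof}

Admissible data are easy to produce. Prescribe any trace-free $\chih$ with $|v\chih|\le\kappa<\frac12$ for all $v\ge1$ and with bounded angular derivatives, and take $z\ge\frac12$ at $v=1$. Then \eqref{z} has a global solution $z\ge\frac12$, the equation $\partial_vE=-E\chi$ defines $\gamma$, and Proposition \ref{shear} applies. One example is $\chih=v^{-1}\sin(e^v)\,\Theta$, with a fixed nonzero trace-free tensor $\Theta$ satisfying $|\Theta|<\frac12$. Its curvature component $\alpha=-\partial_v\chih-\tr\chi\,\chih$ is unbounded.

We next show that $\frac12$ is optimal in \eqref{H1} and in Corollary \ref{cor}. The mechanism is the focusing of light by a plane wave, cf.\ \cite{Pen}.

\begin{proposition}\label{sharp}
For every $S$ there is a smooth characteristic data set, with $\Omega=1$ on $C_0\cup\Cb_1$, such that on $C_0$
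\[
v\chi\ge\tfrac12\gamma,\qquad \lim_{v\to\infty}\|v\chih\|_\infty=\tfrac12,\qquad e^\phi\ge v,\qquad\sup_v\|v\chih\|_{C^N}<\infty\ \text{ for all }N,
\]
and such that for every $u\in(0,1)$ some outgoing null geodesic normal to $S_{u,1}$ has a focal point. In particular, conclusion (1) of Theorem \ref{main} fails.
\end{proposition}

\begin{proof}
Choose a chart $(x,y)$ of $S$ containing $[-4,4]^2$, and a metric $\go$ equal to $dx^2+dy^2$ on this square. Let $\psi:S\to[0,\frac\pi4]$ be smooth, with $\psi=0$ on $Q=[-3,3]^2$ and $\psi=\frac\pi4$ outside a compact subset of $(-4,4)^2$. Put
\[
P_1=\tfrac12+\tfrac1{\sqrt2}\cos\psi,\qquad P_2=\tfrac12+\tfrac1{\sqrt2}\sin\psi .
\]
We first give the data in affine parameters $(w,s)$, with unit lapse and zero torsion at the corner. On $\{w=0,\ s\ge1\}$ let
\begin{equation}\label{example}
\gamma=s^{2P_1}dx^2+s^{2P_2}dy^2
\end{equation}
on $[-4,4]^2$, and $\gamma=s^2\go$ elsewhere. On $\{s=1,\ 0\le w\le1\}$ let $\gamma=\go$. The constraint \eqref{ray} holds because $P_1^2+P_2^2=P_1+P_2$. Over $Q$ these are the data of the vacuum plane wave
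\[
g_*=-4\,dw\,ds+s^{1+\sqrt2}dx^2+s\,dy^2 .
\]

Let $f:S\to[\frac13,1]$ be smooth, with $f=\frac13(2+\cos y)$ on $Q$. Relabel the two hypersurfaces by $w=uf$ and $s=1+(v-1)/f$. Then $u$ and $v$ are affine and the lapse is still $1$. In the parallel frame,
\[
\chi=(v-1+f)^{-1}\operatorname{diag}(P_1,P_2),
\]
and $e^\phi=s^{P_1+P_2}\ge v$. The stated bounds follow.

In $g_*$, the outgoing null geodesics normal to $\{s=1,\ w=uf\}$ have $x$ constant and $y=y_0+2uf'(y_0)\log s$. Along the geodesic $x=y=0$, $w=u$, we have $\partial y/\partial y_0=1-\frac23u\log s$. So there is a focal point at $\log s=3/(2u)$.

A causal curve of $g_*$ satisfies $4\dot w\dot s\ge s^{1+\sqrt2}\dot x^2+s\dot y^2$. By the Cauchy--Schwarz inequality, on the causal past of the focal point within $\{w\ge0,\ s\ge1\}$,
\[
|y|\le2\Big(u\cdot\frac3{2u}\Big)^{1/2}=\sqrt6<3,\qquad |x|\le2\Big(u\int_1^\infty s^{-1-\sqrt2}ds\Big)^{1/2}<3 .
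\]
This causal past therefore meets the initial hypersurfaces only over the interior of $Q$. By the domain of dependence property it is part of the maximal development of our data. If conclusion (1) held, the generators of $C_u$ would be complete and free of focal points for small $u$, a contradiction.
\end{proof}

\begin{remark}
Proposition \ref{sharp} concerns the cones emitted by a prescribed foliation of $\Cb_1$, here an affine one. We do not claim that every foliation fails when $p=\frac12$. If $\psi>0$ everywhere, the data \eqref{example} satisfy the hypotheses of Theorem \ref{main}, although the conformal class of the sections degenerates wherever $\psi<\frac\pi4$.
\end{remark}

\subsection{Structure of the Proof}\label{structure}
We assign weights as follows:
\[
\mathsf w=0\ \text{ for }\Omega,b,a,\omegab,\Xb;\qquad \mathsf w=\tfrac12\ \text{ for }E,A,\eta,\etab;\qquad \mathsf w=1\ \text{ for }X,K .
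\]
The operators $\nabla_L$, $\nabla$, $\nabla_{\Lb}$ add $1$, $\frac12$, $0$ to the weight, and weights add in products. By inspection, all the equations \eqref{ops}--\eqref{comm} are homogeneous. So are \eqref{hodge} and the equations of Lemma \ref{bianchi}, which were derived from them. We write
\[
\wt f=v^{\mathsf w(f)}f,\qquad\wt\nabla=v^{1/2}\nabla .
\]
In terms of $\wt f$ and the operators $v\partial_v$, $\wt\nabla$, $\nabla_{\Lb}$, each equation keeps its form. The only change is that the equation for $v\partial_v\wt f$ gains the term $\mathsf w(f)\wt f$.

Two absolute constants $c_0,c_1\ge1$ will appear, in \eqref{energy} and in Lemma \ref{poly}. They do not depend on the following choices:
\begin{equation}\label{choices}
\delta=\frac{2p-1}{14},\qquad q=p-\delta=\frac12+6\delta,\qquad \Lambda=c_0+c_1(1+\ell)+3,\qquad\Lambda'=c_1(1+\Lambda).
\end{equation}
Let $n$ be the least integer with $\delta(n-3)\ge6(\Lambda'+1)$, and put $N=n+3$. Define
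\[
y_m(u,v)=\big(1+\|\wt X\|_m^2+\|\log\Omega\|_m^2\big)^{1/2}.
\]
By Lemma \ref{data}, we can fix $\Delta$ with $y_n(0,v)\le\frac14\Delta v^\Lambda$ for $v\ge v_0$.

By Theorem \ref{local}, the solution exists for $u\le\varepsilon_0$, $v\le v_0+1$, with some $\varepsilon_0\in(0,1]$. In particular all quantities are smooth on $\Cb_{v_0}\cap\{u\le\varepsilon_0\}$. For $\varepsilon\le\varepsilon_0$, let $V$ be the supremum of those $V'$ such that the solution exists for $u\le\varepsilon$, $v\le V'$, and satisfies for $v_0\le v\le V'$ the \textbf{bootstrap assumptions}
\begin{gather}
q\gamma\le\wt X\le5\gamma,\qquad|\log\Omega|\le1,\tag{B1}\label{B1}\\
y_n\le\Delta v^\Lambda.\tag{B2}\label{B2}
\end{gather}
By continuity, $V>v_0$ if $\varepsilon$ is small. Constants $C$ may now depend on the data, $p$, $\ell$, $\Delta$ and the order of differentiation. Unless we say otherwise, they do not depend on $\varepsilon$ or $V$.

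\begin{itemize}
\item[\bf Step 1.] We derive decay at low order from the bootstrap assumptions (Proposition \ref{low}).
\item[\bf Step 2.] We prove an energy estimate whose growth rate is independent of the order (Proposition \ref{top}).
\item[\bf Step 3.] We improve \eqref{B1} and \eqref{B2} for small $\varepsilon$, and conclude that $V=\infty$.
\item[\bf Step 4.] We construct the optical function $U$.
\end{itemize}

\section{Proof of the Main Theorem}

Throughout, $0\le u\le\varepsilon$ and $v_0\le v<V$.

\subsection{Estimates for Connection}
On a single cone $C_u$, the pair $(X,\Omega)$ determines the other quantities from their values at $v=v_0$, in the order
\begin{equation}\label{order}
(E,\phi)\ \to\ (A,K)\ \to\ (\eta,\etab)\ \to\ \Xb\ \to\ (a,b,\omegab).
\end{equation}
Here we use $\etab=2\nabla\log\Omega-\eta$ and write \eqref{eta} as
\begin{equation}\label{eta2}
\partial_v\eta+(X+\tr X)\eta=B+2\tr X\,\nabla\log\Omega .
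\end{equation}

\begin{lemma}\label{poly}
Let $m\ge8$ and $\lambda\ge0$. Suppose that on $C_u$ we have \eqref{B1} and $y_m\le Cv^\lambda$. Then on $C_u$
\[
\|(E,\phi)\|_m+\|(A,\eta,\etab,b)\|_{m-1}+\|(K,\Xb,a,\omegab)\|_{m-2}+\|(\nabla\Gamma,\vartheta,\vtb)\|_{m-3}\le Cv^{c_1(1+\lambda)},
\]
where $c_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Suppose that $\partial_vf=X*f+h$, where $\|h\|_k\le Cv^\nu$, $\nu\ge0$ and $5\le k\le m$. Since $|X|\le c/v$, the Sobolev and Gronwall inequalities give $\|f\|_\infty\le Cv^{\nu+c}$. Then by \eqref{prod},
\[
\partial_v\|f\|_k\le cv^{-1}\|f\|_k+C\|f\|_\infty\|X\|_k+\|h\|_k\le cv^{-1}\|f\|_k+Cv^{\lambda+\nu+c}.
\]
Hence $\|f\|_k\le Cv^{\lambda+\nu+c}$.

Now follow the order \eqref{order}. The transport equations \eqref{E}, \eqref{eta2}, \eqref{Xb}, \eqref{a}, \eqref{om} are of this type, with sources built from quantities already estimated. The quantities $A$, $K$, $\etab$, $\nabla\Gamma$, $\vartheta$, $\vtb$ are given by \eqref{AK}, \eqref{ops} and their definitions. Since $H^k$ is an algebra, products only add the exponents of $v$. The number of steps does not depend on $m$.
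\end{proof}

We call a quantity \emph{decaying} if its $C^1$ norm is at most $Cv^{-\delta}$.

\begin{proposition}\label{low}
Under \eqref{B1} and \eqref{B2}, the quantities
\[
v^{2\delta}\wt E,\quad\wt A,\quad\wt\eta,\quad\wt\etab,\quad\Xb,\quad\wt K,\quad\wt\nabla\wt\Gamma,\quad\wt\vartheta,\quad\wt\vtb,\quad\wt\nabla\phi
\]
are decaying. Moreover,
\[
\|\wt X\|_{C^1}+\|\log\Omega\|_{C^1}\le Cv^\delta,\qquad \|a\|_\infty+\|\omegab\|_\infty+\|b\|_{C^1}\le C .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{poly}, the $H^{n-2}$ norms of $X$, $\log\Omega$, $E$, $\phi$, $\eta$, $\Xb$ are $O(v^{\Lambda'})$. For any of these and $0\le\kappa\le1$, inequality \eqref{GN} and the choice of $n$ show that
\begin{equation}\label{interp}
\|f\|_\infty\le Cv^{-\kappa}\log v\quad\Longrightarrow\quad\|f\|_{C^3}\le Cv^{-\kappa+\delta}.
\end{equation}

By \eqref{E}, \eqref{B1} and Lemma \ref{damp}, $|E|\le Cv^{-q}$ and $|\phi|\le C\log v$. Therefore
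\[
\|E\|_{C^3}\le Cv^{-q+\delta},\qquad\|(\wt X,\phi,\log\Omega,\Omega^{\pm2})\|_{C^3}\le Cv^\delta .
\]
From \eqref{AK} and \eqref{ops} we obtain, for any $f$ and $j\le2$,
\begin{equation}\label{gain}
\|A\|_{C^2}\le Cv^{-q+2\delta},\qquad\|\nabla f\|_{C^j}\le Cv^{-q+2\delta}\|f\|_{C^{j+1}},\qquad\|K\|_{C^1}\le Cv^{-2q+4\delta}.
\end{equation}

In \eqref{eta2} the damping is at least $3q/v$ and the source is $O(v^{-1-q+3\delta})$. Hence $|\eta|\le Cv^{-q+3\delta}$, and by \eqref{interp} and \eqref{gain},
\[
\|(\eta,\etab)\|_{C^2}\le Cv^{-q+4\delta}.
\]

The right side of \eqref{Xb} is now $O(v^{-2q+8\delta})=O(v^{-1-4\delta})$. Its trace and trace-free parts give
\[
\partial_v\tr\Xb+\tr X\tr\Xb=O(v^{-1-4\delta}),\qquad
\partial_v\widehat{\Xb}+\tfrac12\tr X\,\widehat{\Xb}=-\tfrac12\tr\Xb\,\widehat X+O(v^{-1-4\delta}).
\]
We have $\tr X\ge2q/v$ and $4\delta<q$. Applying Lemma \ref{damp} to these two equations in turn gives $|\Xb|\le Cv^{-4\delta}$. Hence $\|\Xb\|_{C^3}\le Cv^{-3\delta}$.

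Finally, \eqref{a}, \eqref{om} and \eqref{E} give
\[
|\partial_va|+|\partial_v\omegab|+\|\partial_vb\|_{C^1}\le Cv^{-1-4\delta},
\]
which is integrable. Since $q=\frac12+6\delta$, all the assertions follow from the displayed bounds and \eqref{gain}.
\end{proof}

\subsection{Estimates for Curvature}
Fix $m\ge n$. We sort the unknowns according to the direction in which they are propagated:
\begin{align*}
\mathbf F&=\big(v^{2\delta}\wt E,\ v^{2\delta}b,\ \wt A,\ a,\ \omegab,\ \wt\eta,\ \Xb,\ \wt\mu,\ \wt\vartheta;\ \ \wt K,\ \wt\Sigma,\ \wt\Bb\big),\\
\mathbf G&=\big(\log\Omega,\ \wt X,\ \wt\etab,\ \wt\mub,\ \wt\vtb;\ \ \wt B,\ \wt K,\ \wt\Sigma\big).
\end{align*}
Put $F=\|\mathbf F\|_m$ and $G=(1+\|\mathbf G\|_m^2)^{1/2}$. The extra factor $v^{2\delta}$ on $E$ and $b$ will compensate for the possible growth of $\|\wt X\|_{C^1}$.

\begin{proposition}\label{top}
Assume \eqref{B1} and \eqref{B2}, and suppose that $G(0,v)\le Cv^{\Lambda-1}$. Then
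\[
\int_0^\varepsilon F^2(u,v)\,du\le Cv^{2\Lambda},\qquad y_m(u,v)\le e^{C\varepsilon}\big(y_m(0,v)+C\varepsilon^{1/2}v^\Lambda\big).
\]
\end{proposition}

\begin{proof}
Let $\mathcal B$ denote any bound of the form
\[
\mathcal B=cF+C(G+v^{-\delta}F).
\]
We shall show that all error terms are bounded by $\mathcal B$. What matters is that the coefficient of $F$ is absolute, up to a decaying correction.

\smallskip
\noindent\textbf{Products.} Let $P=\Omega^k\,\wt X^{*j}*s_1*\dots*s_r$, where $r\ge1$, $j+r\le3$, $|k|\le2$ and the $s_i$ are decaying. We claim that
\begin{equation}\label{mono}
\|P\|_m\le(c+Cv^{-\delta})\sum_i\|s_i\|_m+CG .
\end{equation}
If $r=1$, this is \eqref{prod} with $h=s_1$, because $\|\Omega^k\wt X^{*j}\|_\infty\le c$ by \eqref{B1} and $\|\Omega^k\wt X^{*j}\|_m\le CG$. If $r\ge2$, repeated use of \eqref{prod} puts one factor in $H^m$ and the others in $L^\infty$. At least one of the latter is decaying.

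\smallskip
\noindent\textbf{Commutators.} Use \eqref{ops}. Apply \eqref{KP} to the part $\wt E\cdot\no f$, noting that $\|\wt E\|_m\le v^{-2\delta}F$. Apply \eqref{prod} with $h=\wt A$ to the part $\wt A\otimes Jf$. This gives
\begin{equation}\label{c1}
\Big(\sum_{|I|\le m}\|[Z^I,\wt\nabla]f\|_0^2\Big)^{1/2}\le c\|f\|_\infty F+Cv^{-\delta}\|f\|_m+Cv^{-2\delta}\|f\|_{C^1}F .
\end{equation}
By Proposition \ref{low}, the right side is bounded by $\mathcal B$ when $f=\wt X$. When $f$ is a decaying entry of $\mathbf F$ or $\mathbf G$, it is bounded by $Cv^{-\delta}(F+G)$. For decaying entries, the same bound holds for $[Z^I,\Omega^2\wt\nabla]f$. Indeed, the coefficients $\Omega^2\wt E$ and $\Omega^2\wt A$ are $O(v^{-\delta})$ in $C^1$ and in $L^\infty$ respectively, and are bounded by $C(F+G)$ in $H^m$.

Every entry $f$ of $\mathbf G$ satisfies $\|f\|_\infty\le C$ and $\|f\|_{C^1}\le Cv^\delta$. Since $\|b\|_m\le v^{-2\delta}F$, the same inequalities give
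\begin{equation}\label{c2}
\|[Z^I,\nabla_{\Lb}]f\|_0\le C(\|f\|_m+F).
\end{equation}
Since $\omegab$ and $\dv_{\go}b$ are bounded, we also have, for any $h$ and $|k|\le2$,
\begin{equation}\label{du}
\partial_u\int_S\Omega^k|h|^2\le2\int_S\Omega^k(h,\nabla_{\Lb}h)+C\|h\|_0^2 .
\end{equation}

\smallskip
\noindent\textbf{Hodge systems.} Let $f$ be one of $\wt\eta$, $\wt\etab$, $v\widehat X$, $\widehat\Xb$. By \eqref{hodge}, its conjugate and \eqref{mono},
\[
\|v^{1/2}\mathcal Df\|_m+\|\wt\nabla\tr\wt X\|_m+\|\wt\nabla\tr\Xb\|_m\le\mathcal B .
\]
Lemma \ref{elliptic} and Proposition \ref{low} give
\[
\|\wt\nabla Z^If\|_0\le c\|v^{1/2}\mathcal DZ^If\|_0+Cv^{-\delta}\|Z^If\|_0 .
\]
We square, sum over $I$, and commute by \eqref{c1} on both sides. The result is
\begin{equation}\label{ell}
\|\wt\nabla\wt\Gamma\|_m\le\mathcal B,\qquad\|\wt\nabla\wt\eta\|_m\le CF .
\end{equation}
The second bound holds because only entries of $\mathbf F$ occur in the argument for $\eta$.

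\smallskip
\noindent\textbf{Error terms.} The entries of $\mathbf F$ obey \eqref{E}, \eqref{A}, \eqref{a}, \eqref{om}, \eqref{eta}, \eqref{Xb} and the $\nabla_L$ equations of Lemma \ref{bianchi}. The entries of $\mathbf G$ obey \eqref{X}, the conjugate of \eqref{eta} and the $\nabla_{\Lb}$ equations of Lemma \ref{bianchi}. Rescale these equations, and set aside the derivative terms displayed in \eqref{pair1} and \eqref{pair2}.

Each remaining term is either a bounded constant multiple of an entry of $\mathbf F$, or a product $P$ as in \eqref{mono}. To see that $r\ge1$, note that a term $\Omega^kX*X*X$ has weight $3$, while no equation has weight above $\frac52$. Each factor $s_i$ is an entry of $\mathbf F$ or $\mathbf G$, or is of the form $\wt\nabla\wt\Gamma$. By \eqref{mono} and \eqref{ell}, all these terms are bounded by $\mathcal B$ in $H^m$.

\smallskip
\noindent\textbf{The energy inequality.} For the entries $f$ of $\mathbf F$ and $h$ of $\mathbf G$ which stand before the semicolons, the above bounds, \eqref{c2} and \eqref{du} give
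\[
v\partial_v\|f\|_m^2\le F\mathcal B,\qquad\partial_u\|h\|_m^2\le CG(F+G).
\]
For the other entries write $K_I=Z^I\wt K$, and so on. From \eqref{pair1} and \eqref{pair2} we get
\begin{align*}
\partial_u\!\int_S\Omega^{-2}|B_I|^2+v\partial_v\!\int_S(K_I^2+\Sigma_I^2)&\le2v^{1/2}\!\int_S\big(\dv(K_IB_I)+\curl(\Sigma_IB_I)\big)+R_I,\\
\partial_u\!\int_S\Omega^{2}(K_I^2+\Sigma_I^2)+v\partial_v\!\int_S|\Bb_I|^2&\le2v^{1/2}\!\int_S\Omega^2\big(\dv(K_I\Bb_I)-\curl(\Sigma_I\Bb_I)\big)+R'_I .
\end{align*}
Here $R_I$ and $R_I'$ contain the error terms and the commutators. By the Cauchy--Schwarz inequality,
\[
\sum_{|I|\le m}(R_I+R'_I)\le F\mathcal B+CG(F+G).
\]
Since $d\mathring\mu=e^{-\phi}d\mu_\gamma$, integration by parts in the remaining integrals produces a factor $\wt\nabla\phi$ or $\wt\nabla\phi-\wt\eta-\wt\etab$. They are therefore bounded by $Cv^{-\delta}(F+G)^2$.

Let $\mathcal G$ be $G^2$ with the weights $\Omega^{\mp2}$ inserted as above. By \eqref{B1} it is comparable to $G^2$. Add all the inequalities and use $CFG\le F^2+C^2G^2$. We arrive at
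\begin{equation}\label{energy}
\partial_u\mathcal G+v\partial_vF^2\le C_*\mathcal G+(c_0+C_*v^{-\delta})F^2,
\end{equation}
where $C_*$ is a constant of type $C$ and $c_0$ is absolute.

\smallskip
\noindent\textbf{Integration.} Let $\varpi=v^{-2\Lambda}\exp(-C_*u+C_*\delta^{-1}v^{-\delta})$, which is comparable to $v^{-2\Lambda}$. Since $2\Lambda\ge c_0$, inequality \eqref{energy} implies
\[
\partial_u(v^{-1}\varpi\mathcal G)+\partial_v(\varpi F^2)\le0 .
\]
Integrating over $[0,\varepsilon]\times[v_0,v]$, we obtain the first assertion:
\[
v^{-2\Lambda}\int_0^\varepsilon F^2(u,v)\,du\le C\int_0^{\varepsilon_0}F^2(u,v_0)\,du+C\int_{v_0}^vt^{-2\Lambda-1}G^2(0,t)\,dt\le C .
\]

By \eqref{X}, \eqref{prod} and the second bound in \eqref{ell}, the $H^m$ norms of $\nabla_{\Lb}\wt X$ and $\nabla_{\Lb}\log\Omega$ are at most $C(y_m+F)$. With \eqref{c2} and \eqref{du} this gives $\partial_uy_m\le C(y_m+F)$. The second assertion follows from the Gronwall and Cauchy--Schwarz inequalities.
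\end{proof}

\subsection{Extension beyond the Last Slice}
Apply Lemmas \ref{data} and \ref{poly} on $C_0$, with $m=N=n+3$ and $\lambda=\ell$. The entries of $\mathbf G$ have weight at most $\frac32$. So at order $n$,
\[
G(0,v)\le Cv^{c_1(1+\ell)+3/2}\le Cv^{\Lambda-1}.
\]
Proposition \ref{top} now gives $y_n\le\frac12\Delta v^\Lambda$ if $\varepsilon$ is small.

By \eqref{X} and Proposition \ref{low}, $|\nabla_{\Lb}\wt X|+|\Lb\log\Omega|\le C$. We integrate from $C_0$ along the generators of $\Cb_v$. Since $\nabla_{\Lb}$ preserves the metric,
\[
(p-C\varepsilon)\gamma\le\wt X\le(4+C\varepsilon)\gamma,\qquad|\log\Omega|\le C\varepsilon .
\]
Thus \eqref{B1} and \eqref{B2} are strictly improved, for an $\varepsilon$ which does not depend on $V$. We fix this $\varepsilon$.

Suppose that $V<\infty$, and allow constants to depend on $V$. We show that all derivatives of the solution are bounded for $v<V$.

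\emph{Angular derivatives.} The data are smooth, so the hypothesis of Proposition \ref{top} holds for every $m$. By that proposition and Lemma \ref{poly}, all angular derivatives of $(X,\log\Omega)$ and of the quantities \eqref{order} are bounded. Below, ``bounded'' includes all angular derivatives.

\emph{Derivatives in $u$.} Suppose that $\partial_u^j(X,\log\Omega)$ is bounded for $j\le k$. Differentiating the linear equations in the order \eqref{order}, we bound the same derivatives of the other quantities. Then \eqref{X} bounds $\partial_u^{k+1}(X,\log\Omega)$.

\emph{Derivatives in $v$.} Suppose that $\partial_v^j(X,\log\Omega)$ is bounded for $j\le k$. The outgoing equations bound $k+1$ derivatives in $v$ of $E$, $\phi$, $A$, $K$, $\eta$, $\Xb$, $a$, $b$, $\omegab$. Differentiating \eqref{X} then gives a linear transport system along $\Lb$ for $\partial_v^{k+1}(X,\log\Omega)$, with bounded coefficients, sources and data.

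\emph{Mixed derivatives} are read off from the equations, by induction on the total order.

Since $\det E=e^{-\phi}$, the metric $\gamma$ does not degenerate. So the solution extends smoothly to $\Cb_V$. Theorem \ref{local} continues it to $[0,\varepsilon]\times[V,V+\tau]$ for some $\tau>0$. The two pieces match to all orders, because on both sides the $v$-derivatives along $\Cb_V$ solve the transport equations just described. By continuity, \eqref{B1} and \eqref{B2} hold slightly beyond $V$. This is a contradiction, so $V=\infty$.

The affine lengths along $L$ and $\Lb$ are $\int\Omega^2dv$ and $\int\Omega^2du$. Part (1) of Theorem \ref{main} therefore follows from \eqref{B1}.

\subsection{Global Optical Function}
Assume now that \eqref{H2} holds for every $N$. Write $f=\mathcal O(v^{-\kappa})$ if every angular derivative of $f$ is $O(v^{-\kappa+\sigma})$ for every $\sigma>0$, uniformly in $u$.

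Proposition \ref{top} now applies for every $m$ with the same $\Lambda$, so $y_m\le Cv^\Lambda$ for all $m$. By \eqref{B1} and \eqref{GN}, the following holds for $j=0$:
\begin{equation}\label{ind}
\partial_u^jX=\mathcal O(v^{-1}),\qquad\partial_u^j\log\Omega=\mathcal O(1).
\end{equation}
Suppose that it holds for $j\le k$. Apply $Z^I\partial_u^j$ to the equations in the order \eqref{order}. The highest derivative of each unknown has the same damping as in the proof of Proposition \ref{low}, and its lower derivatives join the source. By Lemma \ref{damp} and induction on $j+|I|$, we find for $j\le k$
\begin{gather*}
\partial_u^j\phi=\mathcal O(1),\qquad\partial_u^j(E,A,\eta,\etab)=\mathcal O(v^{-q}),\qquad\partial_u^jK=\mathcal O(v^{-2q}),\\
\partial_u^j\Xb=\mathcal O(v^{1-2q}),\qquad\partial_u^j\partial_v(a,b,\omegab)=\mathcal O(v^{-2q}).
\end{gather*}
Then \eqref{X} gives \eqref{ind} for $j=k+1$. So these bounds hold for all $j$.

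Since $2q>1$, the fields $b$ and $\omegab$ converge in $C^\infty([0,\varepsilon]\times S)$ as $v\to\infty$. The same holds for $\log\Omega$, which solves $(\partial_u+b)\log\Omega=\omegab$ with zero data at $u=0$. Denote the limits of $b$ and $\Omega$ by $b_\infty$ and $\Omega_\infty$. Define $U_\infty$ on $[0,\varepsilon]\times S$ by
\[
(\partial_u+b_\infty)U_\infty=\Omega_\infty^2,\qquad U_\infty|_{u=0}=0 .
\]
Then $dU_\infty=du$ at $u=0$.

Put $x=(u,\theta)$, with dual variable $\xi=(\xi_u,\xi_\theta)$. The eikonal equation $LU\,\Lb U=\Omega^2|\nabla U|^2$ reads
\[
\partial_vU=h(v,x,d_xU),\qquad h(v,x,\xi)=\frac{\Omega^2|\xi_\theta\circ E|^2}{\xi_u+\xi_\theta(b)} .
\]
Near $\xi=du$, the function $h$ is a quadratic form in $\xi_\theta$ whose coefficients, with all their $(x,\xi)$ derivatives, are $O(v^{-1-\delta})$. Hence the characteristic system
\[
\dot x=-\partial_\xi h,\qquad\dot\xi=\partial_xh,\qquad(x,\xi)\to(x',dU_\infty(x'))\ \text{ as }v\to\infty,
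\]
can be solved from infinity, with smooth dependence on $x'=(u',\theta')$. In local coordinates,
\[
|\dot u|+|\dot\xi|\le Cv^{-1-\delta}|\xi_\theta|^2,\qquad|\dot\theta|\le Cv^{-1-\delta}|\xi_\theta| .
\]
So for small $u'$ the solution exists for all $v\ge1$, and
\[
\xi=du+O(u'),\qquad u=u'+O(u'^2),\qquad\operatorname{dist}(\theta,\theta')=O(u').
\]

The maps $\Phi_v:x'\mapsto x(v)$ are bounded in $C^2$, uniformly in $v$. They fix $\{u'=0\}$ pointwise and have Jacobian determinant $1$ there. Two points with the same image are $O(u')$ apart. By the inverse function theorem, $\Phi_v$ is therefore a diffeomorphism from a collar of $\{u'=0\}$, independent of $v$, onto a set which contains a fixed collar of $\{u=0\}$.

Define $U(v,\Phi_v(x'))=U_\infty(x')$. Since $h$ is homogeneous of degree one in $\xi$, its flow preserves the form $\xi\cdot dx$. Hence $d_xU=\xi$, and $\partial_vU=-\xi\cdot\dot x=h$. Thus $U$ is a smooth optical function, comparable to $u$, with $\Lb U>0$. For $\varepsilon'$ small, its level sets $0\le U\le\varepsilon'$ meet every $\Cb_v$ in a closed spacelike section.

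The lapse $\Omega_U$ of the foliation $(U,v)$ is given by $\Omega_U^{-2}=-2g^{-1}(dU,dv)=\Omega^{-2}\Lb U$. As $v\to\infty$ we have $d_xU\to dU_\infty$ uniformly. Therefore
\[
\Omega_U^{-2}\longrightarrow\Omega_\infty^{-2}(\partial_u+b_\infty)U_\infty=1 .
\]
This proves part (2) and completes the proof of Theorem \ref{main}. \qed

\end{document}
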